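\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{NEARSURJECTIVE NEARISOMETRIES AND\\ THEIR TRANSLATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of \v Semrl and
V\"ais\"al\"a that a nearsurjective $\eps$-nearisometry between Banach
spaces, normalized at the origin, lies within $2\eps$ of a bijective linear
isometry. One lemma, based on the triangle inequality, yields both the
existence of the isometry and the sharp bound.
\end{abstract}

\section{Introduction}

Throughout, $X$ and $Y$ are real Banach spaces and $\eps,\eta,\delta$ are
nonnegative numbers. By an $\eps$-{\it nearisometry} we mean a map
$f:X\to Y$, not necessarily continuous, such that
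$$
\|x-y\|-\eps\le\|f(x)-f(y)\|\le\|x-y\|+\eps,\qquad x,y\in X.
$$
A map is $\delta$-{\it nearsurjective} if its image meets every closed ball
of radius $\delta$ in $Y$, and {\it nearsurjective} if this holds for some
$\delta$.

Let $f$ be an $\eps$-nearisometry with $f(0)=0$. The problem is to find a
bijective linear isometry $U:X\to Y$ and a small constant $M$ for which
\begin{equation}\label{goal}
\|f(x)-Ux\|\le M,\qquad x\in X.
\end{equation}
For surjective $f$, the case $\eps=0$ is settled by the Mazur-Ulam theorem
\cite{MaU}. D.H. Hyers and S.M. Ulam \cite{HyU} reached $M=10\eps$ in Hilbert
spaces. J. Gevirtz \cite{Gev}, building on work of P.M. Gruber \cite{Gru},
reached $M=5\eps$ in all Banach spaces, and the optimal value $M=2\eps$ is due
to M. Omladi\v c and P. \v Semrl \cite{OmS}. For $\delta$-nearsurjective
$f$, S.J. Dilworth \cite{Dil} and J. Tabor \cite{Tab} obtained
$M=12\eps+5\delta$ and $M=2\eps+35\delta$, respectively. P. \v Semrl and
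J. V\"ais\"al\"a \cite[Th.~3.5]{SeV} then showed that $M=2\eps$ suffices,
whatever the value of $\delta$. This is the theorem that we prove here.

The argument in \cite{SeV} takes from \cite{Dil} an isometry $U$ for which
$f-U$ is bounded, and then sharpens the bound. The main difficulty lies in the
existence of $U$. The simplest way to it that we know in the literature has
three stages. First $f$ is replaced by a bijective nearisometry; see
\cite{Gor} and \cite{BRT}. Next one proves Gevirtz's estimate
$$
\left\|f\left(\frac{x+y}{2}\right)-\frac{f(x)+f(y)}{2}\right\|
\le A\sqrt{\|x-y\|}+B,
$$
for which R. G\'orak \cite{Gor} found a short proof by iterating the
reflections used in V\"ais\"al\"a's proof \cite{Va2} of the Mazur-Ulam theorem.
Finally $U$ is constructed as a limit, and Gruber's theorem shows that $f-U$ is
bounded. Expositions of the surjective case can be found in \cite[15.2]{BeL}
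and, in outline, in \cite[2.4]{Va1}.

Our observation is that the sharpening argument can itself produce $U$. In
Section 2 we put it in a form that compares two nearisometries at a finite
distance from each other, neither of which need be linear. Such a pair is at
hand from the start, namely $f$ and its translate $x\mapsto f(x+y)-f(y)$.
Comparing them gives at once
$$
\|f(x+y)-f(x)-f(y)\|\le4\eps+2\delta,
$$
and Hyers's doubling argument \cite{Hye} supplies $U$. A second comparison, of
$f$ with $U$, gives $M=2\eps$. This is carried out in Section 3. Thus the
passage to a bijection, the reflections, the midpoint estimate and Gruber's
theorem all drop out. We use no earlier result on isometries or
nearisometries, and not even the Hahn-Banach theorem.

The idea that a finite error improves itself goes back to \cite{Gru}, and the
proof of our lemma is adapted from the limiting argument along a ray in
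\cite[proofs of Ths.~3.2 and 3.5]{SeV}, which covers the case where one of the
two maps is a bijective linear isometry. What we believe to be new is the
version for two nonlinear maps and its application to translates.

\section{Nearisometries at a finite distance}

The following lemma contains all the geometry that we need.

\begin{lemma}\label{compare}
Let $f:X\to Y$ be an $\eps$-nearisometry and let $g:X\to Y$ be a
$\delta$-nearsurjective $\eta$-nearisometry, with $f(0)=g(0)=0$. If $f-g$
is bounded, then
$$
\|f(x)-g(x)\|\le2(\eps+\eta+\delta),\qquad x\in X.
$$
\end{lemma}

\noindent{\bf Proof.} Put $c=\eps+\eta+\delta$. Fix $x$ with $f(x)\ne g(x)$
and write $f(x)=g(x)+\lambda u$, where $\lambda>0$ and $\|u\|=1$. By the
triangle inequality, the function
$$
b(t)=\|tu-g(x)\|-t,\qquad t\in{\bf R},
$$
is nonincreasing and bounded below by $-\|g(x)\|$. So it has a finite limit
$\beta$ as $t\to\infty$.

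For each positive integer $n$ pick $z_n\in X$ with $\|g(z_n)-nu\|\le\delta$,
and put $u_n=f(z_n)/n$. Since $f-g$ is bounded, $u_n\to u$. For any $a\in X$,
consecutive numbers in the list
$$
\|nu_n-f(a)\|,\quad\|z_n-a\|,\quad\|g(z_n)-g(a)\|,\quad\|nu-g(a)\|
$$
differ by at most $\eps$, $\eta$ and $\delta$, respectively. The choices $a=0$
and $a=x$ therefore give
$$
\|u_n\|\le1+c/n,\qquad \|nu-g(x)\|\le\|nu_n-f(x)\|+c.
$$
Hence, for $0<t<n$,
\begin{align*}
b(n)&\le\|nu_n-f(x)\|+c-n\\
&\le\|tu_n-f(x)\|+(n-t)(1+c/n)+c-n\\
&\le\|tu_n-f(x)\|-t+2c.
\end{align*}
Keep $t$ fixed and let $n\to\infty$. As $tu-f(x)=(t-\lambda)u-g(x)$, we obtain
$$
\beta\le\|tu-f(x)\|-t+2c=b(t-\lambda)-\lambda+2c.
$$
Now $t\to\infty$ gives $\beta\le\beta-\lambda+2c$, that is, $\lambda\le2c$.

\section{Approximation of nearsurjective nearisometries}

Two applications of the lemma give the theorem of \v Semrl and V\"ais\"al\"a.

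\begin{theorem}\label{main}
Every nearsurjective $\eps$-nearisometry $f:X\to Y$ with $f(0)=0$
satisfies
\begin{equation}\label{sharp}
\|f(x)-Ux\|\le2\eps,\qquad x\in X,
\end{equation}
for some bijective linear isometry $U:X\to Y$. In particular, $f$ is
$2\eps$-nearsurjective. No smaller constant can replace $2$ in
\eqref{sharp}.
\end{theorem}

\noindent{\bf Proof.} Let $f$ be $\delta$-nearsurjective. For fixed $y\in X$
the map $f_y(x)=f(x+y)-f(y)$ is an $\eps$-nearisometry with $f_y(0)=0$, and
$$
\|f_y(x)-f(x)\|\le\|f(x+y)-f(x)\|+\|f(y)\|\le2\|y\|+2\eps
$$
for all $x$. Lemma \ref{compare}, applied to the pair $f_y,f$, replaces this
bound by $L=4\eps+2\delta$, which does not depend on $y$. Thus
\begin{equation}\label{cauchy}
\|f(x+y)-f(x)-f(y)\|\le L,\qquad x,y\in X.
\end{equation}

Following Hyers \cite{Hye}, put $U_n(x)=2^{-n}f(2^nx)$ for $n\ge0$. By
\eqref{cauchy} we have $\|U_{n+1}(x)-U_n(x)\|\le2^{-n-1}L$. Since $Y$ is
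complete, the maps $U_n$ converge to a map $U:X\to Y$, and
$\|f(x)-Ux\|\le L$ for all $x$. Each $U_n$ is a $2^{-n}\eps$-nearisometry
and satisfies \eqref{cauchy} with $2^{-n}L$ in place of $L$. So $U$ is an
additive isometry. Being additive and continuous, it is linear.

Given $w\in Y$, pick $x_n\in X$ with $\|f(x_n)-nw\|\le\delta$. Then
$\|U(x_n/n)-w\|\le(L+\delta)/n\to0$, so the range of $U$ is dense. It is also
closed, because $X$ is complete. Hence $U$ is bijective.

We can now apply Lemma \ref{compare} to the pair $f,U$. Since $U$ is a
surjective isometry, the constants $\eta$ and $\delta$ of the lemma are both
zero, and we get \eqref{sharp}. As every point of $Y$ has the form $Ux$, it
follows that $f$ is $2\eps$-nearsurjective.

For the last assertion we recall an example of Dilworth \cite[p.~474]{Dil}.
Let $\eps>0$ and $X=Y={\bf R}$, and let $f$ be the translation
$t\mapsto t-\eps$ with its values at $0$ and $\eps$ interchanged, so that
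$f(0)=0$ and $f(\eps)=-\eps$. This is a bijection. It preserves the distance
between $0$ and $\eps$. In any other pair of distinct points at most one value
has been changed, and only by $\eps$, so $f$ is an $\eps$-nearisometry. The
linear isometries of ${\bf R}$ are $t\mapsto\pm t$. Since $f(t)+t$ is
unbounded and $|f(\eps)-\eps|=2\eps$, neither of them satisfies \eqref{goal}
with $M<2\eps$. The proof is complete.

\begin{remarks}\rm
1. Lemma \ref{compare} and the inequality \eqref{cauchy} do not use
completeness. For $\eps=\delta=0$, \eqref{cauchy} says that a surjective
isometry of normed spaces with $f(0)=0$ is additive. So the Mazur-Ulam theorem
is obtained along the way.

2. The number $\beta$ in the proof of the lemma is the value at $g(x)$ of the
Busemann function of the ray $t\mapsto tu$. C. Walsh \cite[Th.~4.1]{Wal} has
used such limits in a different way to prove the Mazur-Ulam theorem, by
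identifying the extreme points of the dual ball within the horofunction
boundary.
\end{remarks}

\end{document}
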